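# An elementary proof of the multiplicative Kowalski–Słodkowski theorem for C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be a continuous complex function on a unital C\*-algebra with $\phi(1)=1$ and $\phi(x)\phi(y)\in\sigma(xy)$ for all $x,y$. Touré, Schulz and Brits proved that $\phi$ generates a character which agrees with $\phi$ on the principal component of the invertible group. Later work showed that $\phi$ is itself a character. We prove both statements from first principles in about a page, using only that spectra are bounded and that self-adjoint elements have real spectrum. We also give a short direct proof of the companion theorem for Banach algebras with totally disconnected spectra.

## 1. Known results and what is new

Let $A$ be a complex unital Banach algebra. Write $G$ for its invertible group, $G_1$ for the component of $1$ in $G$, and $\sigma(x)$ for the spectrum of $x$. Scalars are identified with multiples of the unit. A *character* is a nonzero multiplicative linear functional. We study functions $\phi:A\to\mathbb C$, not assumed linear or multiplicative, such that

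$$
\phi(1)=1,\qquad \phi(x)\phi(y)\in\sigma(xy)\quad(x,y\in A). \tag{P}
$$

If $A$ has an involution, let $S$ be the real vector space of self-adjoint elements, and put $\operatorname{Re}x=(x+x^*)/2$ and $\operatorname{Im}x=(x-x^*)/2i$. The algebra is *Hermitian* if $\sigma(h)\subset\mathbb R$ for all $h\in S$. Every C\*-algebra is Hermitian.

The main theorem of Touré, Schulz and Brits and its companion are as follows.

**Theorem A** [9, Theorems 3.7 and 3.9]. *Let $A$ be a unital C\*-algebra, and let $\phi$ be continuous and satisfy* (P). *Then*
$$\psi_\phi(x)=\phi(\operatorname{Re}x)+i\phi(\operatorname{Im}x)$$
*defines a character of $A$, and $\psi_\phi=\phi$ on $G_1$.*

**Theorem B** [9, Theorem 2.4]. *Suppose that every element of the unital Banach algebra $A$ has totally disconnected spectrum. Then every continuous $\phi$ satisfying* (P) *is a character.*

The proof of Theorem A in [9] passes through seven lemmas, including two inductions on products of exponentials. It also uses the Lie–Trotter formula and the additive Kowalski–Słodkowski theorem [5].

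Touré, Brits and Sebastian [8] later showed that, in Theorem A, $\phi$ itself is a character. Brits, Hassen and Touré [1] extended this to Hermitian Banach algebras, which is the strongest previous result I know. Their proof takes Theorem A as an input, observing that the original argument carries over [1, Theorem 1.8 and the remark following it]. It then adds limit arguments involving square roots, the Pták functional and the Shirali–Ford theorem. I know of no earlier proof that bypasses the argument of [9]. Continuity cannot be dropped from these results, as shown by Hatori, Miura and Takagi [3].

We prove the following directly.

**Theorem 1.** *Let $A$ be a unital C\*-algebra, or more generally a unital Hermitian Banach \*-algebra, and let $\phi:A\to\mathbb C$ satisfy* (P).

1. *There is a character $\chi$ such that $\phi(x)\in\{0,\chi(x)\}$ for every $x\in A$, and $\phi=\chi$ on $G$.*
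2. *If $\phi$ is continuous, then $\phi=\chi$ on $A$.*

Part 2 contains Theorem A: once $\phi$ is a character, linearity gives $\psi_\phi=\phi$ on all of $A$. It also contains the main theorems of [8] and [1]. These omit the assumption $\phi(1)=1$ and conclude that $\phi$ or $-\phi$ is a character, which is equivalent because $\phi(1)^2\in\sigma(1)=\{1\}$.

**What is new.** The main contribution is the proof. It uses no exponentials, functional calculus or positivity. It invokes neither the Kowalski–Słodkowski theorem nor the Gleason–Kahane–Żelazko theorem [2, 4, 7], and no result of the cited papers is assumed. The key is Step 2 below, in which one application of (P) to a suitably chosen pair gives both linearity and the dichotomy $\phi(x)\in\{0,\chi(x)\}$. To my knowledge, it is also new that part 1 holds in this generality without continuity. Section 3 gives a similarly direct proof of Theorem B.

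**Borrowed ideas.** Step 1 is a variant of the comparison of two spectral inclusions in [9, Lemma 3.1]. Step 4 proves the special case of the Gleason–Kahane–Żelazko theorem that we need, in the spirit of the elementary factorization argument of Roitman and Sternfeld [6]. The idea in Step 5, of removing the dichotomy by continuity along $x+\mathbb C$, comes from [8]; see also [1, Theorem 3.8].

## 2. Proof of Theorem 1

Taking $y=1$ in (P) gives $\phi(x)\in\sigma(x)$. In particular $\phi$ fixes scalars and does not vanish on $G$. For $g\in G$ we have $\phi(g)\phi(g^{-1})\in\sigma(1)=\{1\}$. So, in any unital Banach algebra, (P) implies

$$
\phi(x)\in\sigma(x),\qquad \frac{\phi(x)}{\phi(g)}\in\sigma(xg^{-1})\qquad(x\in A,\ g\in G). \tag{1}
$$

We use two further observations. The first restates the Hermitian property.

* **(H)** An element of $A$ whose imaginary part is a nonzero scalar is invertible.
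* **(F)** Every nonzero complex number can be written as $w\lambda$ with $\operatorname{Im}w=1$ and $\lambda\notin\mathbb R$. Indeed, at least one of $w=i$ and $w=1+i$ works.

**Step 1.** *For each $h\in S$ there is a real number $\tau(h)$ such that*

$$
\phi(h+\lambda)=\tau(h)+\lambda\qquad(\lambda\in\mathbb C\setminus\mathbb R). \tag{2}
$$

The claim is unaffected by adding a real scalar to $h$, so we may assume that $h$ is invertible. Both $h$ and $h^{-1}$ have real spectrum. By (1), $\phi(h)$ is real and

$$
\phi(h+\lambda)\in\sigma(h+\lambda)\subset\mathbb R+\lambda,
\qquad
\phi(h+\lambda)\in\phi(h)\,\sigma(1+\lambda h^{-1})\subset\phi(h)+\mathbb R\lambda .
$$

For nonreal $\lambda$ these two lines meet only at $\phi(h)+\lambda$. This proves the claim.

It follows from (2) that $\tau(0)=0$, and that $\tau(h+r)=\tau(h)+r$ for $h\in S$ and $r\in\mathbb R$.

**Step 2.** *If $x\in A$ and $\phi(x)\neq0$, then*

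$$
\tau\big(\operatorname{Im}(\mu x)\big)=\operatorname{Im}\big(\mu\phi(x)\big)\qquad(\mu\in\mathbb C). \tag{3}
$$

We may assume $\mu\ne0$. Write $\mu\phi(x)=w\lambda$ as in (F), and put

$$
v=\operatorname{Im}(\mu x),\qquad g=v-\tau(v)+\lambda .
$$

Then $g\in G$ by (H), and $\phi(g)=\lambda$ by (2). By (1), $w=\mu\phi(x)/\phi(g)$ lies in $\sigma(\mu xg^{-1})$. Therefore

$$
\mu x-wg=\mu x-w\big(v-\tau(v)\big)-\mu\phi(x)
$$

is not invertible. Since $\operatorname{Im}w=1$, the imaginary part of this element is

$$
v-\big(v-\tau(v)\big)-\operatorname{Im}\big(\mu\phi(x)\big)=\tau(v)-\operatorname{Im}\big(\mu\phi(x)\big).
$$

This is a scalar, so it is zero by (H).

**Step 3: linearity.** Given $h,k\in S$, choose a real $r$ so large that $x=h+r+ik$ is invertible. Then $\phi(x)\ne0$. For $s,t\in\mathbb R$, equation (3) with $\mu=t+is$ reads

$$
\tau(sh+tk)+sr=s\operatorname{Re}\phi(x)+t\operatorname{Im}\phi(x).
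$$

Thus $\tau(sh+tk)$ is a linear function of $(s,t)$. Hence $\tau$ is real-linear on $S$, and

$$
\chi(h+ik)=\tau(h)+i\tau(k)\qquad(h,k\in S)
$$

defines a complex-linear functional on $A$. For arbitrary $x\in A$, the cases $\mu=i$ and $\mu=1$ of (3) say that

$$
\phi(x)=\chi(x)\quad\text{whenever }\phi(x)\ne0. \tag{4}
$$

In particular $\chi=\phi$ on $G$. So $\chi(1)=1$, and $\chi$ does not vanish on $G$.

**Step 4: multiplicativity.** Let $h,k\in S$ satisfy $\chi(h)=\chi(k)=0$. If $\chi(hk)\neq0$, write $-\chi(hk)=w\lambda$ as in (F). Then $(h+w)(k+\lambda)$ is invertible by (H), yet

$$
\chi\big((h+w)(k+\lambda)\big)=\chi(hk)+w\lambda=0,
$$

a contradiction. So $\chi(hk)=0$.

For arbitrary $h,k\in S$, apply this to $h-\tau(h)$ and $k-\tau(k)$ to get $\chi(hk)=\chi(h)\chi(k)$. Since $S$ spans $A$, the functional $\chi$ is a character. Together with (4), this proves part 1.

**Step 5: continuity.** Suppose that $\phi$ is continuous, and let $x\in A$. If $\chi(x)=0$, then $\phi(x)=0$ by (4). Otherwise consider the continuous function

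$$
\lambda\longmapsto\frac{\phi(x+\lambda)}{\chi(x)+\lambda}
$$

on the connected set $\mathbb C\setminus\{-\chi(x)\}$. By (4) its values lie in $\{0,1\}$. It equals $1$ for large $|\lambda|$, because $x+\lambda$ is then invertible. So it is identically $1$, and $\lambda=0$ gives $\phi(x)=\chi(x)$.

This proves Theorem 1, and with it Theorem A. ∎

## 3. Proof of Theorem B

Fix $x\in A$. By (1), the continuous functions

$$
\lambda\mapsto\phi(x+\lambda)-\lambda\quad\text{on }\mathbb C,
\qquad
g\mapsto\phi(xg)/\phi(g)\quad\text{on }G_1
$$

take their values in $\sigma(x)$. Their domains are connected and $\sigma(x)$ is totally disconnected, so both are constant. (This is the connectedness argument of [9, Lemma 2.1], with all of $G_1$ in place of the nonzero scalars.) Thus

$$
\phi(x+\lambda)=\phi(x)+\lambda,\qquad \phi(xg)=\phi(x)\phi(g)
\qquad(x\in A,\ \lambda\in\mathbb C,\ g\in G_1).
$$

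Since nonzero scalars lie in $G_1$ and $\phi(0)=0$, the function $\phi$ is homogeneous. For $g\in G_1$ the two identities also give

$$
\phi(x+g)=\phi\big((xg^{-1}+1)g\big)=\big(\phi(xg^{-1})+1\big)\phi(g)=\phi(x)+\phi(g).
$$

Now let $y\in A$, choose $r>\|y\|$, and put $g=y+r$. The segment from $r$ to $g$ consists of invertible elements, so $g\in G_1$. Hence

$$
\phi(x+y)=\phi(x+g)-r=\phi(x)+\phi(g)-r=\phi(x)+\phi(y).
$$

So $\phi$ is linear, and consequently

$$
\phi(xy)=\phi(xg)-r\phi(x)=\phi(x)\big(\phi(g)-r\big)=\phi(x)\phi(y).
$$

Thus $\phi$ is a character. ∎

## 4. All solutions, continuous or not

Because continuity enters only in Step 5, the proof also determines every solution of (P).

**Corollary 2.** *Let $A$ be a unital Hermitian Banach \*-algebra. A function $\phi:A\to\mathbb C$ satisfies* (P) *if and only if there are a character $\chi$ and a set $Z\subset A$, no element of which has a left or a right inverse, such that $\phi=0$ on $Z$ and $\phi=\chi$ on $A\setminus Z$.*

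*Proof.* Suppose that (P) holds. Take $\chi$ from Theorem 1 and put $Z=\phi^{-1}(0)$. If $xy=1$, then $\phi(x)\phi(y)=1$, so neither $x$ nor $y$ lies in $Z$.

Conversely, let $\phi$ have the stated form. Then $1\notin Z$, so $\phi(1)=1$. If $x$ or $y$ lies in $Z$, then $xy$ is not invertible, and $\phi(x)\phi(y)=0\in\sigma(xy)$. Otherwise $\phi(x)\phi(y)=\chi(xy)\in\sigma(xy)$. ∎

For example, take $A=\mathbb C^2$, let $\chi$ be the first coordinate, and let $Z=\{(1,0)\}$. The resulting $\phi$ satisfies (P), but neither $\phi$ nor $\psi_\phi$ is linear. So continuity is needed both in Theorem A and in part 2 of Theorem 1.
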